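\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pE}{{}^{+}\!E}
\newcommand{\pc}{{}^{+}\!c}

\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\newtheorem*{warning}{Warning}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\title{GEOMETRY OF LOG FLIPS\\ via Krull's height theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The exceptional locus $E$ of a birational contraction of an $n$-fold $X$
was linked to the singularities of $X$ in several steps:
\begin{description}
\item{(1)}
discrepancies grow under a flip \cite[(2.13.3)]{Sh83};
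\item{(2)}
the two exceptional loci of a flip satisfy $\dim E+\dim E^+\ge n-1$
\cite[Lemma~5-1-17]{KMM};
\item{(3)}
for an extremal contraction of a nonsingular $X$, Wi\'sniewski's
inequality gives $\dim E\ge n/2$ \cite[Theorem~1.1]{W}; and
\item{(4)}
Shokurov conjectured a lower bound for $\dim E$ in terms of the minimal
log discrepancy, with a description of the extreme case, and reduced it
to the existence of log flips and to a conjecture on discrepancies
\cite[Theorem]{Sh}.
\end{description}
The only proof of (4) that we know is the original one. It extends (1)
and (2) to quasi-flips by two separate arguments. For (2) it passes to
an ample model, uses \cite{KMM} and the negativity lemma to show that
the fibre product $X\times_Z X^+$ is divisorial over the base $Z$, and
counts dimensions there.

This note gives a proof that needs none of these tools. It rests on one
observation: {\em a pluricanonical form on $X^+$ is also one on $X$,
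where it has to vanish along $E$.} A single form gives the growth of
discrepancies. Some $\dim E^++1$ forms cut out $E$, and so Krull's
height theorem gives the dimension estimate.

One clause of (4) is false as printed. Two properties of the extreme
case, (CDM) and (PDM) below, are claimed for all log quasi-flips, and the
Example at the end refutes this already in dimension $4$. We prove them
for the quasi-flips that are crepant outside $E$, which include all log
flips. The same Example invalidates the argument in \cite{Sh} that the
existence of {\em arbitrary\/} log quasi-flips is a sufficient
hypothesis. Our elementary proof works with those crepant outside $E$.
For arbitrary ones we recover the assertion only by quoting the
existence of log flips (Corollary~\ref{noflip}). Everything else is
proved as originally stated.

The plan of comparing discrepancies at a generic point of the flipped
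locus, and the perturbation of the boundary, are Shokurov's. Comparing
discrepancies by means of pluricanonical forms is a classical device.
The view of the two exceptional loci as zero sets of sections of opposite
degrees comes from the graded ring description of flips by Reid and
Thaddeus \cite{Th}. Our use of Krull's theorem is modelled on the bound
for the height of an ideal by its analytic spread \cite{NR}. A list of
notation closes the note.

\medskip

Varieties are normal and defined over a field of characteristic $0$.
The questions are local over $Z$, so we take $Z$ affine. We consider
pairs $(X/Z,B)$, with an $\mathbb R$-boundary $B$, such that:
\begin{description}
\item{\rm (BIR)}
$f\colon X\to Z$ is projective and birational, with exceptional locus
$E\ne\emptyset$; and
\item{\rm (WLF)}
$(X,B)$ is log canonical, and $-D$ is nef$/Z$, where $D=K+B$.
\end{description}
The pair is a {\em log contraction\/} if $-D$ is ample$/Z$. By
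Zariski's main theorem, $E=f^{-1}(f(E))$ and $E$ is covered by contracted
curves. The letter $P$ denotes a prime divisor on any model of $X$, and
$a(P)$ is its log discrepancy for $(X,B)$. Put
\begin{itemize}
\item $n=\dim X$;
\item $d\ge1$, the least dimension of a component of $E$; and
\item $a=a(X,B,E)$, the least $a(P)$ for $P$ with center in $E$.
\end{itemize}

\begin{definition}
Following \cite{Sh}, a {\em log qflip\/} of $(X/Z,B)$ consists of a proper
birational morphism $f^+\colon X^+\to Z$ and a boundary $B^+$ such that
$(X^+,B^+)$ is log canonical, $f^+_*B^+=f_*B$, and $D^+=K_{X^+}+B^+$ is
semiample$/Z$. It is the {\em log flip\/} if $f^+$ is small and $D^+$ is
ample$/Z$. The complete transform of $E$ is
$$
\pE=(f^+)^{-1}(f(E)),\qquad\text{and we put}\qquad \pc=n-\dim\pE .
$$
We call the qflip {\em crepant outside\/} $E$ if
\begin{description}
\item{\rm (CRP)}
over $Z\setminus f(E)$, where $X$ and $Z$ coincide, $D^+$ is the
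pullback of $D$.
\end{description}
\end{definition}

Condition (CRP) holds when $f^+$ is small, in particular for the log flip.
It also holds when $f^+$ is an isomorphism over $Z\setminus f(E)$.

All canonical divisors are defined by one rational form. Let $a^+(P)$
be the log discrepancy for $(X^+,B^+)$, and let $\ord_P$ be the multiplicity
of $P$ in a pullback. The symbol $\psi$ stands for a real combination of
divisors of rational functions, with the same functions on every model.
The definition of discrepancies reads
\begin{equation}\tag{$*$}
a^+(P)-a(P)=\ord_P(D+\psi)-\ord_P(D^++\psi).
\end{equation}

Real coefficients are handled by two elementary facts.
\begin{description}
\item{\rm (SUP)}
An effective $\mathbb R$-Cartier divisor $\Delta$ is a positive
combination of effective Cartier divisors with the same support, because
the $\mathbb R$-Cartier divisors supported in $\Supp\Delta$ form a
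rational subspace. Hence $\Supp\Delta$ is locally the zero set of one
function, and it contains every complete curve on which $\Delta$ is
negative. Also $\ord_P\Delta\ge0$, with strict inequality exactly when
the center of $P$ lies in $\Supp\Delta$.
\item{\rm (MOV)}
Since $Z$ is affine, a semiample$/Z$ divisor is $\mathbb R$-linearly
equivalent to a positive combination of free divisors. So its class has
an effective member avoiding any given finite set of scheme points. By
induction on $e$, the class has $e+1$ effective members with no common
point on a given closed set of dimension $e$.
\end{description}

\begin{lemma}
Let $(X^+/Z,B^+)$ be a log qflip of a log contraction with $a>1$.
\begin{enumerate}
\item[\rm (i)]
For every $P$ we have $a^+(P)\ge a(P)$, strictly if $P$ lies over $f(E)$.
\item[\rm (ii)]
Under {\rm (CRP)}, each component of $E$ has codimension at most
$\dim\pE+1$.
\item[\rm (iii)]
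Under {\rm (CRP)}, each component of $\pE$ has codimension at most
$\dim E+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime divisor on $X$ has log discrepancy at most $1$, so $f$ is small.
Suppose that $\Delta^+=D^++\psi$ is effective, and put $\Delta=D+\psi$.
The two divisors have the same image on $Z$, so $\Delta$ is effective
too. It is negative on all contracted curves, whence
$E\subseteq\Supp\Delta$.

(i) Choose $\Delta^+$ not containing the center of $P$. Then $(*)$
becomes $a^+(P)-a(P)=\ord_P\Delta$. This is nonnegative, and it is positive
when the center of $P$ on $X$ lies in $E$.

(ii) Let $e=\dim\pE$, and choose $\Delta_0^+,\dots,\Delta_e^+$ with no
common point on $\pE$. As $f^+$ is proper, they have no common point
over some neighborhood $U$ of $f(E)$. Over $U\setminus f(E)$ they are the
pullbacks of the corresponding $\Delta_0,\dots,\Delta_e$, which therefore
have no common point there either. Thus
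$$
E=\Supp\Delta_0\cap\dots\cap\Supp\Delta_e\qquad\text{over }U .
$$
So $E$ is locally the zero set of $e+1$ functions, and Krull's height
theorem gives (ii).

(iii) We exchange the two sides. By (i), a prime divisor of $X^+$ inside
$\pE$ would have log discrepancy greater than $1$, so there is none. Now
suppose that $\Delta=-D+\psi$ is effective, and put
$\Delta^+=-D^++\psi$. Outside $\pE$ this is the pullback of $\Delta$,
so $\Delta^+$ is effective. For every $P$ over $f(E)$, formula $(*)$ and
(i) give
$$
\ord_P\Delta^+=\ord_P\Delta+a^+(P)-a(P)>0 ,
$$
whence $\pE\subseteq\Supp\Delta^+$. Take $\dim E+1$ such divisors $\Delta$
with no common point on $E$. As in (ii), the corresponding $\Delta^+$
cut out $\pE$ over a neighborhood of $f(E)$, and Krull's theorem applies.
\end{proof}

Here are the two conjectures of \cite{Sh}.

\begin{conjecture}\label{main}
Under (BIR) and (WLF) we have $d\ge a-1$, and $d>a-1$ for a log contraction.
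For a log contraction with $d=\lceil a-1\rceil$, every log qflip has the
following properties:
\begin{description}
\item{(CDM)} $\pc=d+1$;
\item{(NSN)} $X^+$ is nonsingular at the generic point of each component
of $\pE$ of codimension $d+1$; and
\item{(PDM)} if $E$ has pure dimension $d$, then $\pE$ has pure
codimension $d+1$.
\end{description}
For the log flip of such a contraction, $\pE$ equals the exceptional
locus $E^+$ of $f^+$.
\end{conjecture}

For a scheme point $\eta$ of a log canonical pair $(V,B_V)$, let
$a(V,B_V,\eta)$ be the least log discrepancy of a divisor whose center
has generic point $\eta$.

\begin{conjecture}\label{mld}
We have $a(V,B_V,\eta)\le\codim\eta$. If $a(V,B_V,\eta)>\codim\eta-1$,
then $V$ is nonsingular at $\eta$.
\end{conjecture}

The version in \cite{Sh} also predicts that $B_V=0$ near $\eta$ in the
case of equality; we do not need this. Conjecture~\ref{mld} {\em in
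dimension\/} $m$ means the conjecture for points of codimension at most $m$.

\begin{theorem}
Assume Conjecture~\ref{mld} in dimension $m$. Assume that every log
contraction of dimension $n$ has a log flip, or merely a log qflip with
{\rm (CRP)}. Then Conjecture~\ref{main} holds in dimension $n$ for
$d\le m-1$, where {\rm (CDM)} and {\rm (PDM)} are asserted for the log
qflips with {\rm (CRP)}.
\end{theorem}

\begin{warning}
The last restriction is absent from \cite{Sh}, but it cannot be dropped.
Property (NSN) and the half $\pc\ge d+1$ of (CDM) are proved below for
all log qflips.
\end{warning}

\begin{proof}
If $a\le1$, then $d\ge1>\lceil a-1\rceil$ and there is nothing to prove.
So let $a>1$.

First let $(X/Z,B)$ be a log contraction. Take any log qflip, and the
generic point $\eta$ of a component of $\pE$. Part (i) of the lemma and
Conjecture~\ref{mld} give
\begin{equation}\tag{$**$}
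a<a(X^+,B^+,\eta)\le\codim\eta\qquad\text{whenever }\codim\eta\le d+1 .
\end{equation}
Under (CRP), part (ii) applied to a $d$-dimensional component of $E$ says
that $n-d\le\dim\pE+1$, that is, $\pc\le d+1$. Such a qflip exists by
hypothesis, so $(**)$ yields $a<d+1$.

Suppose that $d=\lceil a-1\rceil$, so that $a>d$. For any log qflip,
$(**)$ excludes $\codim\eta\le d$. If $\codim\eta=d+1$, it gives
$a(X^+,B^+,\eta)>\codim\eta-1$, and (NSN) follows from
Conjecture~\ref{mld}. Under (CRP), the upper bounds in (ii) and (iii) now
give (CDM) and (PDM).

For the log flip, $D^+$ is ample$/Z$ and is a pullback from $Z$ outside
$\pE$, so $E^+\subseteq\pE$. If the inclusion were strict, $f^+$ would be
an isomorphism over a neighborhood of some closed point $z\in f(E)$. There
$f_*D=f^+_*D^+$ would be $\mathbb R$-Cartier, with pullback $D$ because
$f$ is small. This is absurd, since $D$ is negative on the curves over $z$.

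Finally, let $-D$ be only nef$/Z$, and take an ample Cartier divisor $H$
on $X$. The sheaf $f_*\mathcal O_X(-H)$ is globally generated, so $|-H|$
has no base points outside $E$. As $a>0$, none of the finitely many log
canonical centers of $(X,B)$ lies in $E$. Hence some $F\in|-H|$ contains
none of them, and $(X,B+\varepsilon F)$ is log canonical for some
$\varepsilon>0$. For $0<t\le1$ the pair $(X/Z,B+t\varepsilon F)$ is a log
contraction. Its log discrepancies are affine in $t$ and nonnegative at
$t=1$. By the case already proved,
$$
(1-t)\,a\le a(X,B+t\varepsilon F,E)<d+1 .
$$
Letting $t\to0$ gives $d\ge a-1$.
\end{proof}

\begin{corollary}
The restriction on {\rm (CDM)} and {\rm (PDM)} in the theorem is
unnecessary when $(X,B)$ is canonical outside $E$.
\end{corollary}

\begin{proof}
These properties concern log contractions with $a>d\ge1$, so the lemma
applies. Let $P$ be an $f^+$-exceptional prime divisor of $X^+$ not in
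$\pE$. By (i), $1\le a(P)\le a^+(P)\le1$. So $a^+(P)=a(P)$ for all such
$P$, and this is (CRP).
\end{proof}

The next statement is the only one for which we quote a deep result.

\begin{corollary}\label{noflip}
The theorem remains true without its hypothesis on flips. In particular,
it is true under the hypothesis of {\rm\cite{Sh}} that arbitrary log
qflips exist.
\end{corollary}

\begin{proof}
The hypothesis served only to exclude a log contraction with $a\ge d+1$.
Suppose that there is one; then $f$ is small. Consider the boundaries $B'$
supported in $\Supp B$ for which $(X,B')$ is log canonical and
$a(X,B',E)\ge d+1$. On a log resolution on which the preimage of $E$ is a
divisor, these are finitely many rational linear conditions. So the $B'$
form a rational polytope. Since ampleness is open, we may take $B$ rational.

We use the following case of \cite[Theorem~1.1]{Bi} (see also
\cite[Theorem~1.6]{HX}). Let $X\to Z$ be projective and birational, and let
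$B,A\ge0$ be $\mathbb Q$-divisors with $A$ $\mathbb Q$-Cartier. If
$(X,B+A)$ is log canonical and $K+B+A\sim_{\mathbb Q}0/Z$, then $(X/Z,B)$
has a log minimal model whose log canonical divisor is semiample$/Z$.

Take for $A$ a general effective divisor $\mathbb Q$-linearly equivalent
to $-D$. It follows that the log canonical algebra of $(X/Z,B)$ is
finitely generated. The quoted result is stated over $\mathbb C$, but finite
generation is insensitive to extension of the base field. The Proj of this
algebra is the log flip, and the proof of the theorem gives $a<d+1$, a
contradiction.
\end{proof}

\begin{remark}
A recent preprint of Landi \cite[Theorem~1.1 and (2.3)]{La} proves the
lower semicontinuity of minimal log discrepancies, and with it the
inequality in Conjecture~\ref{mld}. We used the second half of that
conjecture only for (NSN). Granting \cite{La}, all the other conclusions
of the theorem are therefore unconditional.
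\end{remark}

\begin{example}[Qflips that are not crepant outside $E$]
Fix $r\ge1$. Let $X$ be the total space of $\mathcal O(-1)^{\oplus(2r+1)}$
over $\mathbb P^1$, and let $f$ be the contraction of the zero section $E$.
Thus $n=2r+2$ and $d=1$. Let $h$ be the class of a fibre over
$\mathbb P^1$; it is free and ample$/Z$. The coordinate divisors
$S_0,\dots,S_{2r}$ have class $-h$ and meet transversally along $E$, and
$K\sim(2r-1)h$. Put
$$
B=b\,(S_1+\dots+S_{2r}),\qquad b=1-\frac1{4r}.
$$
Then $D\sim_{\mathbb Q}-h/2$ and $a=1+2r(1-b)=3/2$. So $(X/Z,B)$ is a log
contraction with $d=\lceil a-1\rceil$.

Let $\sigma\colon X^+\to X$ be the successive blowup of the $r$
transversal subvarieties $S_{2i-1}\cap S_{2i}$, $1\le i\le r$, with
exceptional divisors $G_i$. Let $B^+$ be the birational transform of $B$.
Locally over $\mathbb P^1$, the variety $X^+$ is the product of a
nonsingular surface and $r$ copies of the plane blown up at the origin.
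So $X^+$ is nonsingular and $B^+$ has simple normal crossings. The class
$h_i=-\sigma^*h-G_i$ is free, since it contains the disjoint transforms of
$S_{2i-1}$ and $S_{2i}$. Therefore
$$
D^+=\sigma^*D-(2b-1)\sum_i G_i
\ \sim_{\mathbb Q}\ (r-1)\,\sigma^*h+(2b-1)\sum_i h_i
$$
is semiample, and $(X^+/Z,B^+)$ is a log qflip. However,
$$
\pE=\sigma^{-1}(E)\cong\mathbb P^1\times(\mathbb P^1)^r,
\qquad \pc=r+1 .
$$
For $r\ge2$ this contradicts (CDM), (PDM), and the inequality
$\pc\le d+1$ of \cite[Lemma]{Sh}. The minimal log discrepancy at the generic
point of $\pE$ is also $r+1$, so comparison with this qflip cannot give
$a\le d+1$. The exceptional locus of the graph over $Z$ is
divisorial, but its part over $f(E)$ is not, and this is where the
dimension count of \cite{Sh} breaks down.

For $r=1$ we have $D^+\sim_{\mathbb Q}h_1/2$. The contraction over $Z$
defined by $D^+$ gives another log qflip, and it maps
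$\pE=\mathbb P^1\times\mathbb P^1$ onto a curve. For that qflip $n=4$ and
$\pc=3>d+1$.
\end{example}

\begin{question}
Is there an elementary way to deduce $d\ge a-1$ from
Conjecture~\ref{mld} and the existence of arbitrary log qflips, avoiding
\cite{Bi} and \cite{HX}?
\end{question}

\subsection*{List of notation and terminology}

\noindent
$a$, the minimal log discrepancy of $(X,B)$ in $E$

\medskip\noindent
$a(P)$, $a^+(P)$, the log discrepancies of $P$ for $(X,B)$ and $(X^+,B^+)$

\medskip\noindent
(BIR), (WLF), the standing assumptions on $(X/Z,B)$

\medskip\noindent
$\pc$, the least codimension of a component of $\pE$

\medskip\noindent
(CDM), (NSN), (PDM), the properties in Conjecture~\ref{main}

\medskip\noindent
(CRP), the condition that a qflip be crepant outside $E$

\medskip\noindent
$d$, the least dimension of a component of $E$ (while $\dim E$ is the greatest)

\medskip\noindent
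$D$, $D^+$, the divisors $K+B$ and $K_{X^+}+B^+$

\medskip\noindent
$E$, $E^+$, the exceptional loci of $f$ and $f^+$

\medskip\noindent
$\pE$, the preimage of $f(E)$ in $X^+$

\medskip\noindent
(MOV), (SUP), the two facts on $\mathbb R$-divisors stated before the lemma

\begin{thebibliography}{99}

\bibitem{Bi} Birkar~C., {\em Existence of log canonical flips and a special
LMMP\/}, Publ. Math. IH\'ES {\bf 115} (2012), 325--368

\bibitem{HX} Hacon~C.D., Xu~C., {\em Existence of log canonical closures\/},
Invent. Math. {\bf 192} (2013), 161--195

\bibitem{KMM} Kawamata~Y., Matsuda~K., Matsuki~K., {\em Introduction to the
minimal model problem\/}, Adv. Stud. Pure Math. {\bf 10} (1987), 283--360

\bibitem{La} Landi~A., {\em Minimal log discrepancies are lower
semicontinuous and bounded\/}, preprint (2026), arXiv:2611.30971

\bibitem{NR} Northcott~D.G., Rees~D., {\em Reductions of ideals in local
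rings\/}, Proc. Cambridge Philos. Soc. {\bf 50} (1954), 145--158

\bibitem{Sh83} Shokurov~V.V., {\em The nonvanishing theorem\/},
Math. USSR Izvestija {\bf 26} (1986), 591--604

\bibitem{Sh} Shokurov~V.V., {\em Letters of a bi-rationalist. IV.
Geometry of log flips\/} (2002), arXiv:math/0206004

\bibitem{Th} Thaddeus~M., {\em Geometric invariant theory and flips\/},
J. Amer. Math. Soc. {\bf 9} (1996), 691--723

\bibitem{W} Wi\'sniewski~J., {\em On contractions of extremal rays of Fano
manifolds\/}, J. reine angew. Math. {\bf 417} (1991), 141--157

\end{thebibliography}
\end{document}
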